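\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[textheight=24cm,textwidth=16cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\EM}[1]{\emph{#1}}
\newcommand{\B}{\{0,1\}}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\ZERO}{\mathbf{0}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\def\S{\mathcal{S}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\W{\mathcal{W}}

\title{Sharp thresholds for the reconstruction of Boolean networks\\ from their asynchronous dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a Boolean network $f:\B^n\to\B^n$ reconstructible if its unlabelled asynchronous dynamics determines its unlabelled synchronous dynamics. Bridoux, Picard Marchetto and Richard proved that almost all networks are reconstructible, and asked what happens for sparser networks and for other distributions. We prove that the proportion of non-reconstructible networks is asymptotic to $cn^28^{-n}$, for an explicit constant $c\simeq 58.1$. When each asynchronous transition is present with probability $q$, we determine the limiting probability of reconstruction for every $q=q(n)$; for constant $q>0$, the threshold is $1-2^{-1/4}$. We also show that a random subgraph of the $n$-cube has a unique embedding in the cube, up to isometry, as soon as the edge probability exceeds $1/2$; this is optimal, and the previous bound was $0.72$. Finally, in \emph{every} isomorphism class of networks with $o(2^n/n^{2/3})$ fixed points, almost all networks are reconstructible, and this bound on the number of fixed points is best possible.
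\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \EM{Boolean network} with $n$ components is a map $f:\B^n\to\B^n$. It defines two digraphs on $\B^n$. In the \EM{synchronous dynamics} $\S(f)$, all the components are updated at once, and the only arc leaving $x$ goes to $f(x)$. In the \EM{asynchronous dynamics} $\A(f)$, they are updated one at a time, and $x$ has an arc to $x+e_i$ for each $i$ such that $f_i(x)\neq x_i$. These digraphs have served as models of gene regulation since the work of Kauffman \cite{K69} and Thomas \cite{T73}.

\medskip
Either labelled digraph determines $f$, but the properties of interest usually do not depend on the labels. Let $\sim$ denote isomorphism, and write $h\sim f$ for $\S(h)\sim\S(f)$. We say that $f$ is \EM{reconstructible} if
\[
\A(h)\sim\A(f)~\Longrightarrow~h\sim f\qquad\text{for every network }h.
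\]
Bridoux, Picard Marchetto and Richard \cite[Theorem 1]{BPR} proved that a uniformly random network is reconstructible with high probability (w.h.p.), that is, with probability tending to $1$ as $n\to\infty$. They call a spanning subgraph of the $n$-cube $Q_n$ \EM{solid} if the only permutations of $\B^n$ sending its edges to edges of $Q_n$ are the automorphisms of $Q_n$, and they observe that $f$ is reconstructible when the graph underlying $\A(f)$ is solid. They then prove that the subgraph $Q_n(p)$, in which each edge is kept independently with probability $p$, is solid w.h.p.\ for $p\geq 0.72$ \cite[Theorem 6]{BPR}. The uniform distribution corresponds to $p=3/4$. They leave two questions open:
\begin{itemize}
\item Is reconstruction still possible for smaller values of $p$?
\item Is it possible under other distributions?
\end{itemize}
We know of no later progress on these questions, and we give a sharp answer to each.

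\medskip
We begin with the exact rate of convergence in the uniform case. Let $\gamma\simeq 0.158$ be the probability that two independent Galton--Watson trees with Poisson$(1)$ offspring are isomorphic.

\begin{theorem}\label{thm:uniform}
The proportion of networks with $n$ components that are not reconstructible is
\[
\big(12(5-\gamma)+o(1)\big)\,n^2\,8^{-n}.
\]
\end{theorem}

Say that $f$ is \EM{$q$-random} if the $n2^n$ possible arcs of $\A(f)$ are present independently with probability $q$. The graph underlying $\A(f)$ is then $Q_n(p)$ with $p=1-(1-q)^2$, so the result of \cite{BPR} covers $q\geq 0.471$. Our second theorem covers all values of $q$.

\begin{theorem}\label{thm:all_q}
There is an explicit constant $\kappa\simeq 0.673$ such that, uniformly in $q\in[0,1]$, a $q$-random network is reconstructible with probability
\[
\exp\!\big(-n^22^{n-1}q^2\big)+\exp\!\big(-\kappa\, n^22^n(1-q)^{4n}\big)+o(1).
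\]
\end{theorem}

There are thus two thresholds. Reconstruction becomes impossible when $q$ exceeds the order $2^{-n/2}/n$, and becomes possible again at
\[
q_c=1-2^{-1/4}\simeq 0.159,\qquad\text{that is,}\qquad p=1-1/\sqrt2\simeq 0.293.
\]
For $q=q_c+2^{-1/4}(2\ln n+t)/(4n)$, the probability tends to $\exp(-\kappa e^{-t})$. Solidity cannot explain this, because its own threshold is higher.

\begin{theorem}\label{thm:solid}
Let $\theta=(2-2p)^n$. Uniformly in $p\in[0,1]$, the graph $Q_n(p)$ is solid with probability $(1+\theta)e^{-\theta}+o(1)$. Moreover, if the edges of $Q_n$ are added one by one in a uniformly random order, then w.h.p.\ the graph becomes solid at the first time it has at most one isolated vertex.
\end{theorem}

For the second question, we prescribe the unlabelled synchronous dynamics arbitrarily and leave only the labels to chance.

\begin{theorem}\label{thm:class}
For each $n$, let $f$ be any network with $n$ components, and suppose that $f$ has $o(2^n/n^{2/3})$ fixed points. Then the proportion of reconstructible networks among the networks $h\sim f$ tends to $1$. For every $t>0$, this fails for some networks with $\lceil t2^n/n^{2/3}\rceil$ fixed points.
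\end{theorem}

Hence reconstruction holds w.h.p.\ under every isomorphism-invariant distribution with few fixed points. Examples are uniformly random permutations, derangements, cyclic permutations and nilpotent networks.

\medskip
From \cite{BPR} we use the reduction to embeddings and the notion of staple (Lemmas~\ref{lem:isometry} and~\ref{lem:staples} below). The threshold $1/2$ is also that of connectivity of $Q_n(p)$ \cite{Bu77,ES79}, and connectivity appears when the last isolated vertex disappears \cite{Bo90}. The value $1-1/\sqrt2$ is the one at which components with two vertices disappear; see McDiarmid, Scott and Withers \cite{MSW}. The idea that exceptional vertices of $Q_n(p)$ cannot cluster is also used there. Galton--Watson trees are the classical local limits of random trees and mappings \cite{A91}, and isomorphism probabilities of random trees are studied in \cite{O22}. A different reconstruction problem, for random colourings of the cube, is treated in \cite{PRS}.

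\medskip
Section~\ref{sec:def} contains the definitions. Theorem~\ref{thm:solid} is proved in Section~\ref{sec:solid}, Theorem~\ref{thm:uniform} in Section~\ref{sec:dense}, Theorem~\ref{thm:all_q} in Section~\ref{sec:sparse} and Theorem~\ref{thm:class} in Section~\ref{sec:class}. Section~\ref{sec:conclusion} lists some remaining questions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions}\label{sec:def}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $n$ is large and $N=2^n$. Elements of $\B^n$ are \EM{configurations}, and they are added modulo~$2$. We write $e_i$ for the $i$th unit vector, $e_{i,j}$ for $e_i+e_j$, and so on; $\ZERO$ and $\ONE$ are the constant configurations. The \EM{weight} $w(x)$ is the number of ones in $x$, and the \EM{distance} between $x$ and $y$ is $w(x+y)$. The \EM{neighbours} of $x$ are the configurations $x+e_i$, that is, its neighbours in $Q_n$. Such a neighbour is \EM{lower} or \EM{upper} according to its weight. Neighbours in a subgraph $G$ are called \EM{$G$-neighbours}. An \EM{isometry} is an automorphism of $Q_n$.

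A \EM{diagonal} is a pair $\{u,v\}$ of configurations at distance $2$. They have exactly two common neighbours $a,b$, and $\{u,v,a,b\}$ is the \EM{square} of the diagonal. Distinct configurations that do not form a diagonal have no common neighbour. There are $n(n-1)2^{n-2}$ diagonals.

\medskip
Let $G$ be a spanning subgraph of $Q_n$. An \EM{embedding} of $G$ is a permutation of $\B^n$ that sends the edges of $G$ to edges of $Q_n$. A \EM{staple} on an edge $xy$ of $Q_n$ is one of the $n-1$ paths $x,x+e_j,y+e_j,y$ with $e_j\neq x+y$; its \EM{direction} is $j$. An edge of $Q_n$ is \EM{weak} if $G$ contains at most three staples on it. A diagonal is \EM{loose} if all the edges of $G$ that meet it lie in its square. For a network $f$, these notions refer to the graph $U\A(f)$ underlying $\A(f)$.

Every set of arcs between neighbouring configurations is the asynchronous dynamics of exactly one network. Every isomorphism from $\A(f)$ to $\A(h)$ is an embedding of $U\A(f)$. We need two known facts.

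\begin{lemma}[{\cite[Lemma 1]{BPR}}]\label{lem:isometry}
If some isometry is an isomorphism from $\A(f)$ to $\A(h)$, then $f\sim h$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 5]{BPR}}]\label{lem:staples}
An embedding of $G$ sends every edge of $Q_n$ that is not weak to an edge of $Q_n$.
\end{lemma}

The \EM{trajectory} of $x$ is the sequence $x,f(x),f^2(x),\dots$, and $x$ is a \EM{predecessor} of each of its terms. Trees are finite and rooted, and $|W|$ is the number of vertices of $W$. Let $\T$ be the Galton--Watson tree with Poisson$(1)$ offspring. It is almost surely finite, and $\Pr[\T\sim W]=e^{-|W|}/|\Aut(W)|$. Thus
\[
\gamma=\sum_W \frac{e^{-2|W|}}{|\Aut(W)|^2},
\]
where $W$ ranges over the unlabelled trees. Let $X*Y$ be the tree obtained from $X$ by attaching $Y$ as a new branch at the root. Comparing the branches at the root gives
\begin{equation}\label{eq:trees}
X*Y\sim X*Y'\iff Y\sim Y',\qquad X*Y\sim Y*X\iff X\sim Y.
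\end{equation}
For the second equivalence, note that if $|X|\leq|Y|$, then the branch $Y$ of $X*Y$ is larger than all the branches of $Y$, so it can only be matched with $X$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Embeddings of random subgraphs of the cube}\label{sec:solid}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we describe the embeddings of $Q_n(p)$ and deduce Theorem~\ref{thm:solid}. The starting point is that weak edges need not be absent. It is enough that they are covered by a locally sparse set.

\begin{lemma}\label{lem:rigid}
Let $G$ be a spanning subgraph of $Q_n$, and let $B\subseteq\B^n$ meet all the weak edges. Suppose that each configuration has at most $n/10$ neighbours in $B$. Then, for every embedding $\pi$ of $G$, there is an isometry that agrees with $\pi$ outside $B$ and on every configuration with at least three $G$-neighbours outside $B$.
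\end{lemma}

\begin{proof}
Suppose that each vertex of a cube $Q_m$ has fewer than $m/4$ neighbours in a set $B'$. Then every set of at most four vertices has a translate by some $e_j$ that avoids $B'$. Applying this to a shortest path, we see that two vertices outside $B'$ at distance at most $3$ are connected in $Q_m-B'$. It follows that $Q_m-B'$ is connected: in any path of $Q_m$ between two vertices outside $B'$, replace each inner vertex by a neighbour outside $B'$. In particular, $Q_n-B$ is connected.

By Lemma~\ref{lem:staples}, for each edge $xy$ of $Q_n-B$ we have $\pi(x)+\pi(y)=e_k$ for some $k$, which we call the label of $xy$. A $4$-cycle of $Q_n-B$ is sent to a $4$-cycle, so its opposite edges have the same label. The edges of the form $\{x,x+e_i\}$ are the vertices of a copy of $Q_{n-1}$. In this copy, each vertex has at most $n/5<(n-1)/4$ neighbours that meet $B$. By the first paragraph, all the edges $\{x,x+e_i\}$ of $Q_n-B$ therefore have the same label $\sigma(i)$.

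For $i\neq j$, some translate of $\{\ZERO,e_i,e_j\}$ avoids $B$, so $\sigma(i)\neq\sigma(j)$ because $\pi$ is injective. Since $Q_n-B$ is connected, $\pi$ agrees outside $B$ with an isometry $\iota$. Finally, if $x$ has three $G$-neighbours outside $B$, then $\pi(x)$ and $\iota(x)$ have three common neighbours, so they are equal.
\end{proof}

The next lemma shows that disjoint edges are weak almost independently.

\begin{lemma}\label{lem:disjoint}
Given $k$ disjoint edges of $Q_n$, one can choose $n-8k$ staples on each of them so that the inner vertices of all these staples are distinct, and distinct from the ends of the $k$ edges.
\end{lemma}

\begin{proof}
Discard a staple if one of its inner vertices is at distance at most $1$ from an end of one of the other $k-1$ edges. If $x\neq z$, at most two neighbours of $x$ are at distance at most $1$ from $z$. So each edge loses at most $8(k-1)$ staples.
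\end{proof}

\begin{theorem}\label{thm:rigid}
For all $\eps,M>0$ there is $K\geq 2$ such that, for $n$ large and $p\geq\eps$, the following holds with probability at least $1-2^{-Mn}$: every embedding of $Q_n(p)$ agrees with an isometry on all the vertices of degree greater than $K$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:disjoint}, $k$ given disjoint edges are all weak with probability at most $\big(n^3(1-\eps^3)^{n-8k-3}\big)^k$. There are at most $2^nn^{2k}$ ways of choosing a configuration and $k$ edges that meet its neighbourhood. So, if $k$ is a large enough constant, then with probability at least $1-2^{-Mn}$ no neighbourhood meets $k$ disjoint weak edges.

In this case, let $B$ be the vertex set of a maximal matching of weak edges. It meets all the weak edges. Since a neighbourhood contains no edge, each configuration has fewer than $k$ neighbours in $B$. Lemma~\ref{lem:rigid} gives the result with $K=k+2$.
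\end{proof}

Given $K$, call a vertex \EM{low} if its degree is at most $K$. We say that $G$ is \EM{tame} if:
\begin{enumerate}
\item[(i)] every embedding of $G$ agrees with an isometry on the vertices that are not low;
\item[(ii)] no ball of radius $6$ in $Q_n$ contains three low vertices;
\item[(iii)] no component of $G$ is a single edge.
\end{enumerate}
The expected number of loose diagonals in $Q_n(p)$ is
\[
\Lambda=n(n-1)2^{n-2}(1-p)^{2n-4}.
\]

\begin{lemma}\label{lem:tame}
For every $\eps>0$ there is $K\geq2$ such that, uniformly in $p\in[\eps,1-\eps]$, the graph $Q_n(p)$ is tame with probability $1-O(\Lambda/n)$.
\end{lemma}

\begin{proof}
Take $K$ from Theorem~\ref{thm:rigid} with $2^{-M}=\eps^2$, so that (i) fails with probability at most $(1-p)^{2n}$. For fixed $m$, considering the edges that leave a given set of $m$ vertices, we get
\begin{equation}\label{eq:low}
\Pr[\text{these $m$ vertices are all low}]\leq n^{O(1)}(1-p)^{mn}.
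\end{equation}
So (ii) fails with probability at most $n^{O(1)}2^n(1-p)^{3n}$. Finally, (iii) fails with probability at most $n2^{n-1}(1-p)^{2n-2}$. The three bounds are $O(\Lambda/n)$.
\end{proof}

\begin{lemma}\label{lem:swaps}
Let $\pi$ be an embedding of a tame graph $G$. There are an isometry $\iota$ and a set $\D$ of disjoint loose diagonals such that $\iota\circ\pi$ agrees, on the non-isolated vertices, with the product of the transpositions of the pairs in $\D$.
\end{lemma}

\begin{proof}
By (i), we may assume that $\pi$ moves only low vertices, and hence permutes them. Let $u$ be a non-isolated vertex with $\pi(u)\neq u$.

Suppose that $u$ has a low $G$-neighbour $u'$. By (iii), some $x\in\{u,u'\}$ has a $G$-neighbour $z\notin\{u,u'\}$, and by (ii), $z$ is not low. So $\pi(x)$ is a low neighbour of $z$, and (ii) forces $\pi(x)=x$. The other element of $\{u,u'\}$ is then sent to a low neighbour of $x$, that is, to itself. This contradicts $\pi(u)\neq u$.

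Hence $\pi$ fixes the $G$-neighbours of $u$, and they are all neighbours of $v=\pi(u)$. So $\{u,v\}$ is a diagonal whose square contains all the edges of $G$ at $u$. The vertex $v$ is also moved. If it is not isolated, the same argument shows that $\pi(v)$ is a low vertex at distance $2$ from $v$. Then $\pi(v)=u$ by (ii), and the square also contains all the edges at $v$. In both cases $\{u,v\}$ is loose. Loose diagonals are disjoint by (ii), and we take for $\D$ the set of those obtained in this way.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:solid}}]
For $n\geq3$ a transposition is not an isometry, so a graph with two isolated vertices is not solid.

Let $G_0=Q_n(2/5)$ and let $I$ be its set of isolated vertices. The configurations of even weight are isolated independently, so $|I|\geq 2$ w.h.p. Since $2(3/5)^2<1$, Lemma~\ref{lem:tame} and Markov's inequality show that w.h.p.\ $G_0$ is tame, has no loose diagonal, and has no two isolated vertices at distance at most $2$. Assume all this, and let $\pi$ be an embedding of a graph $H$ with $G_0\subseteq H\subseteq Q_n$. By Lemma~\ref{lem:swaps}, after composing with an isometry, $\pi$ moves only elements of $I$. If $u\in I$ has an $H$-neighbour, this neighbour is not in $I$. So $\pi(u)$ is an element of $I$ at distance at most $2$ from $u$, that is, $\pi(u)=u$. Thus $H$ is solid if and only if it has at most one isolated vertex.

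Now give the edges independent uniform arrival times in $[0,1]$, and let $Q_n(p)$ consist of the edges that have arrived by time $p$. We have shown that w.h.p., for all $p$ simultaneously, $Q_n(p)$ is solid if and only if its number $Z$ of isolated vertices is at most $1$. This is the second assertion.

For the first, note that $\E Z=\theta$, and pass to a subsequence along which $\theta$ has a limit in $[0,\infty]$. If the limit is $0$, then $Z=0$ w.h.p. If it is $\infty$, then $Z\geq 2$ w.h.p., as above. Otherwise $p\to1/2$, the $k$th factorial moment of $Z$ is $(1+o(1))\theta^k$, and $Z$ is asymptotically Poisson, as in \cite{ES79}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reconstruction of dense networks}\label{sec:dense}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, $\eps>0$ is fixed, $f$ is $q$-random with $\eps\leq q\leq1-\eps$, and all estimates are uniform in $q$. We set
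\[
r=1-q,\qquad s=q^2+r^2,\qquad \omega(q)=(1-s^2)\big(1+(1-\gamma)s^2\big).
\]
Here $1-p=r^2$, so $\Lambda=n(n-1)2^{n-2}r^{4n-8}$. We prove the following more general form of Theorem~\ref{thm:uniform}.

\begin{theorem}\label{thm:dense}
With $\lambda=\omega(q)\Lambda$, the probability that $f$ is not reconstructible is $(1+o(1))(1-e^{-\lambda})$.
\end{theorem}

For $q=1/2$ we have $\omega(q)=3(5-\gamma)/16$ and $\Lambda=64n(n-1)8^{-n}$, which gives Theorem~\ref{thm:uniform}.

By Lemma~\ref{lem:swaps}, it is essentially enough to decide when the transposition of a loose diagonal changes the unlabelled synchronous dynamics. We will see that this happens for a proportion $\omega(q)$ of the loose diagonals.

\subsection{Transposing a loose diagonal}

Let $D=\{u,v\}$ be a loose diagonal with square $\{u,v,a,b\}$, and let $\tau$ be the transposition of $u$ and $v$. The image of $\A(f)$ by $\tau$ is the asynchronous dynamics of a network $f^D$. The values $f(u)$ and $f(v)$ lie in the square, and
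\begin{equation}\label{eq:swap}
f^D(x)=
\begin{cases}
\tau(f(\tau(x)))&\text{if }x\in D,\\
f(x)+u+v&\text{if $x\in\{a,b\}$ has exactly one out-neighbour in $D$,}\\
f(x)&\text{otherwise.}
\end{cases}
\end{equation}
Here and below, in- and out-neighbours refer to $\A(f)$.

For $x\in D$, let $T_x$ be the subtree of $\S(f)$, rooted at $x$, formed by the configurations whose trajectory first meets $D$ at $x$. A loose diagonal $D$ is \EM{active} if one of the following holds:
\begin{itemize}
\item $u$ and $v$ do not have the same in-neighbours;
\item $u$ and $v$ do not have the same out-neighbours, and $T_u\not\sim T_v$.
\end{itemize}
It is \EM{entangled} if $T_u\cup T_v$ contains a configuration other than $u,v$ that lies in the square of some loose diagonal, possibly $D$ itself.

\begin{lemma}\label{lem:inactive}
If $U\A(f)$ is tame and no loose diagonal is active or entangled, then $f$ is reconstructible.
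\end{lemma}

\begin{proof}
Let $\A(h)\sim\A(f)$. By Lemmas~\ref{lem:isometry} and~\ref{lem:swaps}, we may assume that $\A(h)$ is obtained from $\A(f)$ by transposing the pairs of a set $\D$ of loose diagonals. Their squares are disjoint by (ii), so $h$ is obtained by applying \eqref{eq:swap} on each square. No diagonal is active, so the second case of \eqref{eq:swap} never occurs.

Remove from $\D$ the diagonals whose two vertices have the same out-neighbours, since their transpositions preserve $\A(f)$. For the remaining ones we have $T_u\sim T_v$. These trees are pairwise disjoint, for otherwise one of them would contain the root of another, and some diagonal would be entangled. Let $\sigma$ be an involution that exchanges each $T_u$ with the corresponding $T_v$ by an isomorphism, and fixes all other configurations.

We check that $h(\sigma(x))=\sigma(f(x))$ for all $x$. If $x$ is a root, this follows from \eqref{eq:swap}, because $\sigma$ agrees with $\tau$ on the square. If $x$ is another vertex of a tree, then $h(\sigma(x))=f(\sigma(x))=\sigma(f(x))$. If $x$ is in no tree, then neither is $f(x)$, and both sides equal $f(x)$. So $h\sim f$.
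\end{proof}

\subsection{The synchronous dynamics near loose diagonals}

Two diagonals are \EM{close} if they contain configurations at distance at most $4$. Fix integers $k\geq 1$ and $L\geq0$, and take diagonals $D_1,\dots,D_k$, no two of which are close. Condition on the event that they are all loose, and on the arcs of $\A(f)$ inside their squares. Let $S$ be the union of these squares.

For each $i$ and each $c\notin D_i$ in the square of $D_i$, we call $f(c)$ an \EM{entry}. If $c$ has exactly one out-neighbour in $D_i$, we call $f^{D_i}(c)$ a second entry. The \EM{ray} of an entry $y$ is the sequence $y,f(y),\dots,f^L(y)$. Let $R$ be the union of $S$ and the rays. For $x\in R$, let $T^\circ_x$ be the tree formed by the configurations whose trajectory first meets $R$ at $x$.

\begin{lemma}\label{lem:local}
Uniformly in the diagonals and in the conditioning, the following hold.
\begin{enumerate}
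\item[(a)] W.h.p., the rays are disjoint paths that avoid $S$, and the image of the last vertex of each ray lies in none of the trees $T^\circ_x$.
\item[(b)] The unlabelled trees $T^\circ_x$, indexed by the position of $x$ in the squares or on the rays, converge in total variation to independent copies of $\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
After conditioning, the values $f(x)$ are still independent. They are determined on the diagonals. On a neighbour of a diagonal at most two components are prescribed, and elsewhere the law is unchanged. For $x$ outside the diagonals, let $P(x,y)$ be the conditional probability that $f(x)=y$, and let $\delta=(1-\eps)^{n-2}$. The unconditioned kernel is symmetric, hence doubly stochastic, and only $O(n)$ of its rows are affected. Therefore
\begin{equation}\label{eq:kernel}
P(x,y)\leq\delta,\qquad \sum_xP(x,y)=1+O(n\delta).
\end{equation}
Reveal the rays one value at a time. Each step creates a repetition or meets $S$ with probability $O(\delta)$. This gives the first part of (a).

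Condition on $R$. The values outside $R$ are still independent, with laws $P(x,\cdot)$. Let $(W_x)_{x\in R}$ be trees with $m$ vertices in total. Consider the injective placements of their non-root vertices in $\B^n\setminus R$, the root of $W_x$ being placed at $x$. For such a placement, let $Z$ be the set of the $m$ occupied configurations, and let $z^+$ be the parent of $z\in Z\setminus R$. Then
\[
\Pr[T^\circ_x\sim W_x\text{ for all }x\in R]=\frac1{\prod_x|\Aut(W_x)|}\sum_{\text{placements}}\ \prod_{z\in Z\setminus R}P(z,z^+)\prod_{z\notin Z}\Big(1-\sum_{y\in Z}P(z,y)\Big).
\]
By \eqref{eq:kernel}, the last product is $e^{-m}+o(1)$. The sum of the products $\prod P(z,z^+)$ is $1+o(1)$, as we see by summing over the position of one leaf at a time. So the probability tends to $\prod_x\Pr[\T\sim W_x]$. These limits add up to $1$, which proves (b).

In particular, the total size of the trees is bounded in probability. The images of the last vertices of the rays are independent of the trees, so \eqref{eq:kernel} gives the second part of (a).
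\end{proof}

When (a) holds, we have $T_u=T^\circ_u$ for each $u\in D_i$, and this tree contains no other vertex of $S$. Given that a diagonal is loose, the eight arcs of its square are still independent. So its two vertices have the same in-neighbours with probability $s^2$ and, independently, the same out-neighbours with probability $s^2$. Since $1-s^2+s^2(1-s^2)(1-\gamma)=\omega(q)$, we obtain
\begin{equation}\label{eq:active}
\Pr[D_1,\dots,D_k\text{ are active}\mid D_1,\dots,D_k\text{ are loose}]=\omega(q)^k+o(1).
\end{equation}

We now show that an active diagonal almost always prevents reconstruction.

\begin{lemma}\label{lem:active}
For every diagonal $D$, we have $\Pr[D\text{ is active and }f^D\sim f\mid D\text{ is loose}]=o(1)$.
\end{lemma}

\begin{proof}
Let $D=\{u,v\}$ and $h=f^D$. We use Lemma~\ref{lem:local} with $k=1$ and $L$ large, and we assume that (a) holds and that $D$ is active.

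Suppose first that $u$ and $v$ have the same in-neighbours, and that their out-neighbourhoods are $\emptyset$ and $\{a,b\}$ respectively. Then $f(u)=f(v)=u$ and $h(u)=h(v)=v$. So $\S(h)$ is obtained from $\S(f)$ by replacing the component $T_u*T_v$ by $T_v*T_u$, each with a loop at its root. By \eqref{eq:trees}, $h\not\sim f$. We exclude this case from now on.

\medskip
For $g\in\{f,h\}$ and a configuration $x$ on no cycle of $\S(g)$, let $T_g(x)$ be the tree of the predecessors of $x$ under $g$. We claim that, for some $c\in\{a,b\}$, the entry $y_0=f(c)$ satisfies $T_f(y_0)\not\sim T_h(y_0)$.

If some $c\in\{a,b\}$ has exactly one out-neighbour in $D$, then $T_f(y_0)=T^\circ_{y_0}*T_f(c)$ and $T_h(y_0)=T^\circ_{y_0}$, as required. Otherwise $T_u\not\sim T_v$, and one vertex of $D$, say $u$, has a single out-neighbour $c$, while the out-neighbourhood of $v$ is different. The pair $(T_f(c),T_h(c))$ is then
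\[
\big(T^\circ_c*(T_u*T_v),\ T^\circ_c*(T_v*T_u)\big)\ \text{ if }f(v)=u,
\qquad
\big(T^\circ_c*T_u,\ T^\circ_c*T_v\big)\ \text{ otherwise},
\]
and the claim follows from \eqref{eq:trees}. Let $y_0,y_1,\dots$ be the ray of $y_0$. By \eqref{eq:trees} again, $T_f(y_j)\not\sim T_h(y_j)$ for all $j$. The sizes of these two trees differ by a number $\Delta\geq0$ that does not depend on $j$.

\medskip
For a tree $W$, the number $m_W(g)$ of configurations $x$ with $T_g(x)\sim W$ is an isomorphism invariant of $g$. Consider a configuration $x\notin R$. If it has no predecessor in $S$ under either network, then its predecessors induce the same digraph in $\S(f)$ and in $\S(h)$. Otherwise it is reached from an entry by a path that avoids $S$, so it has more than $L$ predecessors under both networks. Hence, for $|W|\leq L$, only the vertices of $R$ contribute to $m_W(f)-m_W(h)$.

We may therefore work in the limit model, in which the rays are infinite and the trees $T^\circ_x$ are independent copies of $\T$. There is one such model for each choice of the arcs in the square. It suffices to show that almost surely, if $D$ is active, some $W$ occurs a different number of times for $f$ and for $h$ on $R$. Indeed, such a $W$ then exists with $|W|\leq L$, except with a probability that tends to $0$ as $L\to\infty$. This event involves only the first $L+1$ vertices of each ray, so Lemma~\ref{lem:local}(b) applies to it.

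In the limit model, condition on all the trees $T^\circ_x$ except those on the ray $(y_j)$. This determines $t=|T_f(c)|$, $\Delta$, and the family $\W$ of the trees $T_f(x)$ and $T_h(x)$ with $x\in R$ not on this ray. Sizes increase along a ray, so $\W$ has a bounded number of members of each size. An isomorphism from $T_f(y_j)$ to a given tree $W$ sends $c$ to a vertex of $W$. This vertex determines $j$ and the unlabelled trees $T^\circ_{y_0},\dots,T^\circ_{y_j}$, which have $|W|-t$ vertices in total. Since $\Pr[\T\sim X]\leq e^{-|X|}$ for every tree $X$, we get
\[
\sum_{W\in\W}\sum_{j\geq0}\Pr[T_f(y_j)\sim W]\leq\sum_{W\in\W}|W|e^{t-|W|}<\infty.
\]
By the Borel--Cantelli lemma, $T_f(y_j)$ is isomorphic to a member of $\W$ for only finitely many $j$. Also, almost surely, infinitely many $j$ satisfy $|T^\circ_{y_j}|>\Delta$ and $|T^\circ_{y_{j+1}}|>\Delta$. Take a large such $j$, and let $W=T_f(y_j)$. Then $|T_h(y_i)|<|W|$ for $i<j$, $|T_h(y_i)|>|W|$ for $i>j$, and $T_h(y_j)\not\sim W$. So $W$ occurs on $R$ for $f$ but not for $h$.
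\end{proof}

\subsection{Counting active diagonals}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:dense}}]
Note that $\lambda=\Theta(\Lambda)$. Fix $k\geq2$, and consider the $k$-tuples of distinct diagonals that contain a close pair. Closeness splits such a tuple into $c<k$ connected clusters, which cover at least $2c+1$ configurations. For each $c$ there are at most $n^{O(1)}2^{cn}$ tuples. By \eqref{eq:low}, the expected number of those that consist of loose diagonals is at most
\begin{equation}\label{eq:close}
n^{O(1)}\sum_{c=1}^{k-1}2^{cn}r^{(4c+2)n}=o(\lambda+\lambda^{k-1}).
\end{equation}
Diagonals that are pairwise not close are loose independently. Let $X$ be the number of active diagonals. By \eqref{eq:active} and \eqref{eq:close}, for each fixed $k\geq1$,
\begin{equation}\label{eq:moments}
\E[X(X-1)\cdots(X-k+1)]=(1+o(1))\lambda^k+o(\lambda).
\end{equation}
Let $X'$ be the number of active diagonals $D$ with $f^D\sim f$. By Lemma~\ref{lem:active}, $\E X'=o(\lambda)$. If $X>X'$, then $f$ is not reconstructible.

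Passing to a subsequence, we may assume that $\lambda$ has a limit in $[0,\infty]$. If $\lambda\to\infty$, then w.h.p.\ $X>\lambda/2$ by Chebyshev's inequality and $X'<\lambda/2$ by Markov's inequality, and we are done.

Suppose that $\lambda$ is bounded. By Lemma~\ref{lem:local}(a) with $k=1,2$ and by \eqref{eq:close}, the expected number of entangled diagonals is $o(\lambda+\lambda^2)=o(\lambda)$. By Lemmas~\ref{lem:tame} and~\ref{lem:inactive} and the bound on $\E X'$, the probability that $f$ is not reconstructible is therefore $\Pr[X\geq1]+o(\lambda)$. Finally, \eqref{eq:moments} gives $\Pr[X\geq1]=(1+o(1))(1-e^{-\lambda})$. This follows from the method of moments if the limit of $\lambda$ is positive, and from the first two Bonferroni inequalities if it is zero.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reconstruction of sparse networks}\label{sec:sparse}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

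In this section we treat small values of $q$ and complete the proof of Theorem~\ref{thm:all_q}. The obstruction is a variant of the example with three components given in \cite[Section 3]{BPR}. A \EM{fork} is a $3$-dimensional subcube, with a vertex $x$ and directions $i,j,k$, such that the only arcs of $\A(f)$ that meet it are $x\to x+e_i$ and $x\to x+e_j$.

\begin{lemma}\label{lem:fork}
If all the out-degrees in $\A(f)$ are at most $1$, then $f$ is reconstructible. If $\A(f)$ has a fork and a component that is a single arc, then $f$ is not reconstructible.
\end{lemma}

\begin{proof}
In the first case, for every $h$ with $\A(h)\sim\A(f)$, the digraph $\S(h)$ is obtained from $\A(h)$ by adding a loop on each vertex of out-degree $0$.

In the second case, the single arc does not meet the fork. Delete it and add the arc $x+e_{i,j}\to x+e_{i,j,k}$, to obtain $\A(h)$. Then replace $x\to x+e_j$ by $x\to x+e_k$, to obtain $\A(h')$. We have $\A(h)\sim\A(h')\sim\A(f)$. The networks $h$ and $h'$ have the same fixed points and differ only at $x$. Moreover, $h'(x)=x+e_{i,k}$ is a fixed point and $h(x)=x+e_{i,j}$ is not. So they do not send the same number of configurations to fixed points, and $h\not\sim h'$.
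\end{proof}

\begin{lemma}\label{lem:sparse}
Uniformly in $q\leq1/25$, a $q$-random network is reconstructible with probability $\exp(-n^22^{n-1}q^2)+o(1)$.
\end{lemma}

\begin{proof}
Let $E$ be the event that all the out-degrees are at most $1$. The out-degrees are independent. For $q\leq n^{-2}$, each is at least $2$ with probability $(1+o(1))n^2q^2/2$, so $\Pr[E]=\exp(-n^22^{n-1}q^2)+o(1)$. For larger $q$, both sides tend to $0$ by monotonicity. If $q\leq2^{-2n/3}$, then $\Pr[E]\to1$ and we are done. So let $q>2^{-2n/3}$. By Lemma~\ref{lem:fork}, it suffices to show that w.h.p.\ there is a component that is a single arc, and that w.h.p.\ either $E$ holds or there is a fork.

Choose greedily $2^n/n^{O(1)}$ subcubes of dimension $3$ at pairwise distance at least $2$. Each meets at most $16n$ possible arcs, and no possible arc meets two of them. Let $r=1-q$, so that $2r^{16}\geq1.04$. Each subcube contains a component that is a single arc with probability at least $qr^{4n}$. The quantity $2^nqr^{4n}$ is $\Omega(2^{n/3})$ if $q\leq1/n$, and at least $1.04^n/n$ otherwise. So such a component exists w.h.p. Similarly, each subcube is a fork with probability at least $q^2r^{16n}$. If $q\geq n^{-2}$, then $2^nq^2r^{16n}\geq1.04^n/n^4$, and a fork exists w.h.p.

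Suppose that $q<n^{-2}$. Scan the configurations in a fixed order, and stop at the first one, $x$, of out-degree at least $2$. Given that we stop at $x$, its out-degree is exactly $2$ with probability $1-O(nq)$. Each arc that does not leave $x$ is present with conditional probability at most $q$. So the first $3$-dimensional subcube containing $x$ and its two out-neighbours is a fork with probability $1-O(nq)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:all_q}}]
Let $\kappa=\omega(q_c)$. For $q\leq1/25$, the second exponential in the statement tends to $0$, and Lemma~\ref{lem:sparse} applies. For $q\geq1/25$, the first exponential tends to $0$.

If $q\geq1/2$, the second exponential tends to $1$, and $f$ is reconstructible w.h.p.\ by Theorem~\ref{thm:solid} and Lemma~\ref{lem:isometry}. If $1/25\leq q\leq1/2$, we use Theorem~\ref{thm:dense}. Let $\xi=n^22^n(1-q)^{4n}$. Then
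\[
\lambda=(1+o(1))\,\frac{\omega(q)}{4(1-q)^8}\,\xi .
\]
Along a subsequence where $\xi$ tends to $0$ or $\infty$, so does $\lambda$. Along a subsequence where $\xi$ has a positive finite limit, we have $q\to q_c$, and $\lambda/\xi\to\kappa$ because $4(1-q_c)^8=1$. In all cases $e^{-\lambda}=e^{-\kappa\xi}+o(1)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reconstruction inside an isomorphism class}\label{sec:class}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove Theorem~\ref{thm:class}. Let $f$ be a network with $\phi N$ fixed points. Let $\rho$ be a uniformly random permutation of $\B^n$, let $h=\rho\circ f\circ\rho^{-1}$, and let $G=U\A(h)$. Then $h$ is uniform among the networks isomorphic to $f$. We first show that embeddings of $G$ can only move fixed points, and then that these moves do not change $\A(h)$.

\subsection{Configurations that are not fixed}

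The values of $h$ may be strongly correlated, since $f$ may have few images. We compare $h$ with the following \EM{ideal network} $g$. Let $(z_x)_{x\in\B^n}$ be independent uniform configurations, and let $\ell:\B^n\to\B^n$ be an independent uniformly random map. If $f(z_x)=z_x$, we declare $x$ \EM{fixed} and set $g(x)=x$. Otherwise we set $g(x)=\ell(f(z_x))$. The components $\ell_1,\dots,\ell_n$ of $\ell$ are independent uniformly random Boolean functions.

For $S\subseteq\B^n$, let $C(S)$ be the set of $y\in S$ such that $h(x)=y$ for some $x\in S\setminus\{y\}$. Note that $C(S')=\emptyset$ for every $S'\subseteq S\setminus C(S)$.

\begin{lemma}\label{lem:ideal}
Let $|S|\leq n^2$.
\begin{enumerate}
\item[(a)] $\Pr[|C(S)|\geq3]\leq n^{O(1)}4^{-n}$.
\item[(b)] Let $E$ be a property that depends only on the values of a network on $S$ and on which elements of $S$ are fixed. Then $\Pr[h\text{ satisfies }E\text{ and }C(S)=\emptyset]\leq2\Pr[g\text{ satisfies }E]$.
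\end{enumerate}
\end{lemma}

\begin{proof}
If $|C(S)|\geq3$, then $\S(h)$ has, inside $S$, either two disjoint arcs that are not loops or a path on three vertices. Two given disjoint arcs are present with probability at most $N^2/(N(N-1)(N-2)(N-3))$. A given path is present with probability at most $N/(N(N-1)(N-2))$. Both bounds are $O(4^{-n})$, which gives (a).

For (b), set $z_x=\rho^{-1}(x)$. The property $E$ is determined by the points $z_x$ with $x\in S$, and by the labels $\rho(f(z_x))$ for those $z_x$ that are not fixed by $f$. Suppose that there are $m$ distinct points $f(z_x)$ of this kind. If $C(S)=\emptyset$, they differ from all the $z_y$ with $y\in S$, so such an outcome prescribes $\rho$ on $|S|+m\leq 2n^2$ points. Its probability is at most $2N^{-|S|-m}$. In the ideal model, with $\ell$ in place of $\rho$, the same outcome has probability $N^{-|S|-m}$.
\end{proof}

\begin{lemma}\label{lem:non_fixed}
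If $\phi\to0$, then w.h.p.\ every embedding of $G$ agrees with an isometry on all the configurations that are not fixed by $h$.
\end{lemma}

\begin{proof}
Let $\eta=1/100$. A set of size $n$ has at most $1.06^n$ subsets of size at most $\eta n$. We show that the following three properties hold w.h.p., where $k$ is a large absolute constant.

\medskip\noindent
\emph{1. Each configuration has at most $\eta n/2$ fixed neighbours.} This fails with probability at most $4^n\phi^{\eta n/2}=o(1)$.

\medskip\noindent
\emph{2. Each non-fixed configuration has degree at least $\eta n$ in $G$.} Suppose that $x$ is not fixed, and that $Y$ is a set of at least $(1-\eta)n$ neighbours of $x$, none of which is a $G$-neighbour. Then $C(Y\cup\{x\})=\emptyset$. Indeed, $h(x)\in Y$ would give an arc from $x$ to $Y$. Likewise, if $y\in Y$ were sent to another element of $Y\cup\{x\}$, there would be an arc from $y$ to $x$.

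In the ideal model, condition on all the $z_y$, with $x$ not fixed. The presence of an edge between $x$ and $x+e_j$ then depends only on $\ell_j$. It is absent with probability $1/2$ if $x+e_j$ is fixed, and at most $1/4$ otherwise. By Lemma~\ref{lem:ideal}(b), the property fails with probability at most
\[
2\cdot2^n\cdot1.06^n\big((1+\phi)/4\big)^{(1-\eta)n}=o(1).
\]

\noindent
\emph{3. No neighbourhood meets $k$ disjoint weak edges with non-fixed ends.} There are at most $2^nn^{2k}$ choices for the neighbourhood and the edges. Fix one, take the staples given by Lemma~\ref{lem:disjoint}, and let $S$ be the set of their vertices. By Lemma~\ref{lem:ideal}(a), we may assume that $|C(S)|\leq2$, which leaves $n^{O(1)}$ possibilities for $C(S)$. After deleting the edges and staples that meet $C(S)$, we keep $k-2$ edges with $n-8k-2$ staples on each. By Lemma~\ref{lem:ideal}(b), it suffices to prove the following in the ideal model. Given the points $z_x$ at the ends of these edges, none of which is fixed, the probability that each edge has at most three of its staples present is $O(0.41^n)$.

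Let $\nu$ be the law of $\ell(f(z))$, given $\ell$, when $z$ is uniform among the points not fixed by $f$. Consider one of the edges, say $xy$ with $y=x+e_i$, and a staple $x,x',y',y$ of direction $j$ on it. Call the staple \EM{favourable} if
\[
\nu\big(\{v:v_j=x_j\}\big)\geq1/2\qquad\text{or}\qquad g_j(x)=g_j(y)\neq x_j.
\]
This depends only on $\ell_j$. Suppose, by symmetry, that $x_j=0$. The event $\nu(\{v:v_j=1\})>1/2$ has probability at most $1/2$, and the event $g_j(x)=g_j(y)=1$ has probability at least $1/4$. Both are increasing in $\ell_j$, so they are positively correlated by Harris's inequality \cite{H60}. Hence the staple is unfavourable with probability at most $\frac12\cdot\frac34=\frac38$. The staples on $xy$ have distinct directions. So the probability that fewer than $\eta n$ of them are favourable is at most $1.06^n(3/8)^{(1-\eta)n-8k-2}=O(0.41^n)$.

Now condition on $\ell$. All the staples become independent. With probability $(1-\phi)^2$, neither $x'$ nor $y'$ is fixed, and then $g(x')$ and $g(y')$ are independent with law $\nu$. The edge $x'y'$ is present whenever $g_i(x')=g_i(y')$, and two independent bits with the same law agree with probability at least $1/2$. If the second condition for being favourable holds, the arcs $x\to x'$ and $y\to y'$ are present. If the first holds, then with probability at least $1/4$ we have $g_j(x')=g_j(y')=x_j$, which gives the arcs $x'\to x$ and $y'\to y$; given this, $g_i(x')$ and $g_i(y')$ are still independent with the same law. So a favourable staple is present with probability at least $(1-\phi)^2/8\geq1/10$. The probability to be bounded is thus at most
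\[
O(0.41^n)+\big(n^3\,0.9^{\eta n-3}\big)^{k-2},
\]
which is $O(0.41^n)$ if $k$ is large enough.

\medskip
Assume the three properties. Let $B$ consist of the fixed points and of the vertices of a maximal matching of weak edges with non-fixed ends. Then $B$ meets all the weak edges, and each configuration has at most $\eta n/2+k$ neighbours in $B$. So each non-fixed configuration has at least three $G$-neighbours outside $B$, and Lemma~\ref{lem:rigid} applies.
\end{proof}

\subsection{Fixed points}

\begin{lemma}\label{lem:fixed}
If $\phi=o(n^{-2/3})$, then w.h.p.\ every embedding of $G$ that moves only fixed points of $h$ is an automorphism of $\A(h)$.
\end{lemma}

\begin{proof}
Let $\pi$ be such an embedding. No arc of $\A(h)$ leaves a fixed point. So the $G$-neighbours of a fixed point are its in-neighbours; they are not fixed by $h$, and $\pi$ does not move them. It follows that if $u$ is moved and not isolated, then $\{u,\pi(u)\}$ is a diagonal of fixed points whose square contains all the in-neighbours of $u$. In particular, all moved configurations have degree at most $2$. It suffices to prove that each moved non-isolated $u$ has the same in-neighbours as $\pi(u)$.

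Let $\alpha$ be a point with the largest number of non-fixed preimages under $f$. Let $\beta$ be the proportion of points that $f$ neither fixes nor sends to $\alpha$.

\medskip\noindent
\emph{Case 1: $\beta\geq n^{-0.9}$.} We show that w.h.p.\ there is no diagonal $\{u,v\}$ of fixed points of degree at most $2$, so that only isolated vertices are moved. For such a diagonal, there are at least $n-6$ directions $j$, other than those of the square, for which the arcs $u+e_j\to u$ and $v+e_j\to v$ are both absent. By Lemma~\ref{lem:ideal}, we can pass to the ideal model after discarding two more directions. This costs a factor $n^{O(1)}$ and an error $n^{O(1)}4^{-n}$ for each diagonal.

In the ideal model, given the points $z_x$, the absence of the two arcs of direction $j$ depends only on $\ell_j$. It has probability $1$ if $u+e_j$ and $v+e_j$ are both fixed. It has probability $1/4$ if neither is fixed and $f(z_{u+e_j})\neq f(z_{v+e_j})$, and $1/2$ otherwise. The first situation has probability $\phi^2$. The second has probability at least $(1-\phi)\beta$, by the choice of $\alpha$. The directions are independent, so the probability that such a diagonal exists is at most
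\[
n^{O(1)}2^n\Big(\frac12+\frac{\phi^2}2-\frac\beta5\Big)^{n-8}+o(1)\leq n^{O(1)}\exp\big(n\phi^2-2n\beta/5\big)+o(1)=o(1).
\]

\medskip\noindent
\emph{Case 2: $\beta<n^{-0.9}$.} By translation invariance, we may condition on $\rho(\alpha)=\ONE$. A non-fixed configuration is \EM{typical} if $h$ sends it to $\ONE$, and \EM{exceptional} otherwise. A typical configuration has arcs to all its upper neighbours and to no lower neighbour. The proportion of non-typical configurations is $\psi=\phi+\beta=o(n^{-2/3})$. The types of the configurations other than $\ONE$ are arranged uniformly at random.

The \EM{level} of a diagonal is the weight $k$ of the lowest vertex of its square. There are at most $n^{k+2}$ diagonals of level $k$, and the two vertices of such a diagonal have $2k$ lower neighbours outside the square. Call the diagonal \EM{bare} if its two vertices are fixed and none of these $2k$ configurations is typical. The expected number of bare diagonals of level at least $2$ is at most
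\[
2\sum_{k\geq2}n^{k+2}\psi^{2k+2}+o(1)=O(n^4\psi^6)+o(1)=o(1),
\]
where the additive term accounts for the diagonals that contain $\ONE$. The expected number of bare diagonals of level at most $1$ with an exceptional vertex in their square is $O(n^2\psi^2\beta)=o(1)$. Hence w.h.p.:
\begin{quote}
$(\star)$\quad $\ZERO$ is typical, and every bare diagonal has level at most $1$ and has no exceptional vertex in its square.
\end{quote}

Assume $(\star)$. Call a fixed point \EM{supported} if it has a typical lower neighbour; this neighbour is then an in-neighbour. Let $u$ be moved and not isolated, and let $v=\pi(u)$. We claim that $v$ is supported. If not, then $\{u,v\}$ is bare, because all the in-neighbours of $u$ lie in the square. Let $c$ be an in-neighbour of $u$. By $(\star)$ it is typical, so it is a lower neighbour of $u$. It is a neighbour of $v$, but not a lower one. So $v$ is the lowest vertex of the square, and $w(v)\leq1$ by $(\star)$. But $v\neq\ZERO$ because $\ZERO$ is typical, and if $w(v)=1$ then $\ZERO$ supports $v$. This proves the claim.

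It follows that $\pi$ permutes the supported points, and that every moved non-isolated point is supported. If $u$ is supported, then $\pi(u)$ is a neighbour of a lower neighbour of $u$, so $w(\pi(u))\leq w(u)$. Summing over the supported points shows that equality always holds.

Let $u$ be moved and not isolated, and let $v=\pi(u)$. Since $w(v)=w(u)$, the only lower in-neighbour of $u$ is the lowest vertex $c$ of the square of $\{u,v\}$. So $c$ is typical, and it is also an in-neighbour of $v$. Since $v$ is moved too, $c$ is its only lower in-neighbour. Thus $\{u,v\}$ is bare. By $(\star)$, the highest vertex of the square is not exceptional, so it has no arc to $u$. Hence $c$ is the only in-neighbour of $u$. The same argument applied to $v$ shows that $c$ is the only in-neighbour of $v$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:class}}]
Suppose that $\phi=o(n^{-2/3})$. By Lemmas~\ref{lem:non_fixed} and~\ref{lem:fixed}, w.h.p.\ every embedding of $G$ is an automorphism of $\A(h)$ followed by an isometry. Then $h$ is reconstructible by Lemma~\ref{lem:isometry}.

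\medskip
For the second assertion, let $f$ have $\lceil t2^n/n^{2/3}\rceil$ fixed points and send all other configurations to one of them, $\alpha$. Condition on $\rho(\alpha)=\ONE$, so that all the arcs of $\A(h)$ increase the weight. Up to an error $o(1)$ in total variation, the configurations of weight at most $4$ are fixed independently with probability $\phi$, and $n^2\phi^3\to t^3$. We reveal them in stages.

W.h.p., $e_l$ is fixed for $(1+o(1))n\phi$ indices $l$. With probability $1-e^{-t^3/2}+o(1)$, there are two of these indices, $l$ and $m$, such that $v=e_{l,m}$ is fixed; choose such a pair. Then, with probability $1-e^{-t^3/2}+o(1)$, there are distinct $i,j\notin\{l,m\}$ such that $e_{l,i,j}$, $e_{m,i,j}$ and $u=e_{l,m,i,j}$ are all fixed; choose such a pair. Finally, w.h.p.\ neither $e_{l,m,i}$ nor $e_{l,m,j}$ is fixed.

In this situation $v$ is isolated, and the $G$-neighbours of $u$ are $e_{l,m,i}$ and $e_{l,m,j}$. So $D=\{u,v\}$ is loose, and $h^D(e_{l,m,i})=\ONE+e_{i,j}$ by \eqref{eq:swap}. The non-fixed configurations have two distinct images under $h^D$, but only one under $h$. Hence $h^D\not\sim h$, and $h$ fails to be reconstructible with probability at least $(1-e^{-t^3/2})^2-o(1)$.
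\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For every constant density, the unlabelled asynchronous dynamics of a random network determines the positions of almost all configurations in the cube, up to isometry (Theorem~\ref{thm:rigid}). What remains undetermined is local. Two isolated vertices destroy solidity, which explains the threshold $p=1/2$ (Theorem~\ref{thm:solid}), but exchanging them does not change the network. Reconstruction first fails because of two vertices at distance $2$ whose edges all lie in their square. This explains both the threshold $q=1-2^{-1/4}$ (Theorem~\ref{thm:all_q}) and the rate $n^28^{-n}$ (Theorem~\ref{thm:uniform}).

\medskip
Two questions remain. The proof of Theorem~\ref{thm:rigid} uses staples, which are rare when $p$ is much smaller than $n^{-1/3}$. How fast can $p$ tend to $0$ if every embedding of $Q_n(p)$ is to agree with an isometry on almost all vertices? Secondly, the bound in Theorem~\ref{thm:class} is optimal, but the example that shows it is almost constant away from its fixed points. Which isomorphism classes with more fixed points still consist almost entirely of reconstructible networks?

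\begin{thebibliography}{99}

\bibitem{A91}
D.~Aldous.
\newblock Asymptotic fringe distributions for general families of random trees.
\newblock {\em Annals of Applied Probability}, 1:228--266, 1991.

\bibitem{Bo90}
B.~Bollob\'as.
\newblock Complete matchings in random subgraphs of the cube.
\newblock {\em Random Structures \& Algorithms}, 1:95--104, 1990.

\bibitem{BPR}
F.~Bridoux, A.~Picard Marchetto and A.~Richard.
\newblock Asynchronous dynamics of isomorphic Boolean networks.
\newblock arXiv:2402.03092, 2024.

\bibitem{Bu77}
Yu.~D. Burtin.
\newblock The probability of connectedness of a random subgraph of an $n$-dimensional cube.
\newblock {\em Problemy Peredachi Informatsii}, 13:90--95, 1977.

\bibitem{ES79}
P.~Erd\H{o}s and J.~Spencer.
\newblock Evolution of the $n$-cube.
\newblock {\em Computers \& Mathematics with Applications}, 5:33--39, 1979.

\bibitem{H60}
T.~E. Harris.
\newblock A lower bound for the critical probability in a certain percolation process.
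\newblock {\em Proceedings of the Cambridge Philosophical Society}, 56:13--20, 1960.

\bibitem{K69}
S.~A. Kauffman.
\newblock Metabolic stability and epigenesis in randomly constructed genetic nets.
\newblock {\em Journal of Theoretical Biology}, 22:437--467, 1969.

\bibitem{MSW}
C.~McDiarmid, A.~Scott and P.~Withers.
\newblock The component structure of dense random subgraphs of the hypercube.
\newblock {\em Random Structures \& Algorithms}, 2021. arXiv:1806.06433.

\bibitem{O22}
C.~Olsson.
\newblock The probability of random trees being isomorphic.
\newblock arXiv:2205.06625, 2022.

\bibitem{PRS}
M.~Przykucki, A.~Roberts and A.~Scott.
\newblock Shotgun reconstruction in the hypercube.
\newblock arXiv:1907.07250, 2019.

\bibitem{T73}
R.~Thomas.
\newblock Boolean formalization of genetic control circuits.
\newblock {\em Journal of Theoretical Biology}, 42:563--585, 1973.

\end{thebibliography}

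\end{document}
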